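\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C^+}

\begin{document}

\title[Edgeworth expansions in the free CLT]
{Edgeworth Expansions in the Free CLT\\ by Matching of Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Chistyakov--G\"otze expansions for distribution
functions in the free central limit theorem, with the original moment
conditions and remainder terms. An exact interpolation formula shows that two
free convolution powers are close in the Kolmogorov distance when the first
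moments of their summands agree. Matching two, three or four moments with a
free Meixner measure gives the Berry--Esseen inequality and the expansions of
first and second order.
\end{abstract}

\maketitle

\section{Introduction}

Normalized sums of free identically distributed random variables converge in
distribution to the semicircle law. This theorem is due to
Voiculescu~\cite{Vo85} for bounded summands and to Maassen~\cite{Ma} for
summands of finite variance. Rates of convergence were found by
Kargin~\cite{Ka1} and by Chistyakov and G\"otze~\cite{CG1}. In~\cite{CG} the
latter authors obtained Edgeworth expansions of first and second order, valid
uniformly on the real line under minimal moment conditions. They truncate the
summands, derive equations of degree three and five for a subordination
function, locate the roots, and treat the edges of the support separately.
G\"otze and Reshetenko~\cite{GR} found further terms by another method,
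assuming nine moments and staying inside $(-2,2)$. Recently Maejima and
Sakuma~\cite{MS} proved the Berry--Esseen inequality for summands which need
not be identically distributed. Their proof combines truncation, a perturbed
quadratic equation and a smoothing inequality, and does not treat correction
terms.

In this paper we deduce the three theorems of~\cite{CG} on distribution
functions from one comparison inequality. We join two laws of the summand by a
segment and differentiate along it the harmonic extension of the distribution
function of the sum. The derivative is an integral of $\arg(Z-u)$, where $Z$
is the subordination function. Since $Z$ stays away from zero, Taylor's
formula in $u$ completes the argument. No truncation, analysis of roots or
smoothing inequality is needed, and the comparison makes no distinction
between the bulk and the edges. The only result of free probability that we
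assume is the existence of subordination functions.

Several ingredients have a history. The use of free Meixner measures and of a
lower bound for $|Z|$ comes from~\cite{CG}; we prove what we need of both.
Matching of moments is Lindeberg's idea, applied to free sums by
Kargin~\cite{Ka2}. The derivative of a free convolution along a path of
measures was computed by Belinschi and Shlyakhtenko~\cite{BS}, and our
Lemma~\ref{interp} is an integrated form of their formula. Soong~\cite{So1},
\cite{So2} differentiates along segments in this way to study convex orders.
A variational formula for logarithmic potentials, related to
(\ref{potential}) below, is given by Concetti, Belius and
Genovese~\cite{CBG}. Our contribution is the comparison inequality,
Theorem~\ref{comp}, and the resulting proof of the expansions.

Section~2 states the results, and Section~3 collects the facts about
subordination. The comparison inequality is proved in Section~4. Section~5
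contains two computations with free Meixner measures, and Section~6 derives
the expansions.

\section{Results}

Let $\mathcal M$ be the set of Borel probability measures on $\R$. For
$\nu\in\mathcal M$ we write $\nu^{n\boxplus}$ for its $n$-fold free additive
convolution and put
\[
G_\nu(z):=\int_\R\frac{\nu(du)}{z-u},\qquad F_\nu(z):=\frac1{G_\nu(z)},
\qquad z\in\Cp:=\{\Im z>0\}.
\]
The Kolmogorov distance of two finite signed measures is
\[
\Delta(\nu,\nu'):=\sup_{x\in\R}|\nu((-\infty,x))-\nu'((-\infty,x))|.
\]
The letter $c$ and the constants in $O(\cdot)$ are absolute. In particular
they do not depend on $x$, $n$, $q$ or the measures involved.

Let $X_1,X_2,\dots$ be free with common distribution $\mu$, moments $m_k$ and
absolute moments $\beta_q$. We always assume $m_1=0$ and $m_2=1$. Let $\mu_n$
be the distribution of $(X_1+\dots+X_n)/\sqrt n$, and let
$F_n(x):=\mu_n((-\infty,x))$. The semicircle measure $\mu_w$ has density
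$p_w(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$ and distribution function $w(x)$. The
Chebyshev polynomials $U_j(\cos\theta)=\sin((j+1)\theta)/\sin\theta$ satisfy
\[
U_1(x/2)=x,\qquad U_2(x/2)=x^2-1,\qquad U_3(x/2)=x^3-2x.
\]
As in~\cite{CG}, put $L_{qn}:=\beta_q\,n^{-(q-2)/2}$ and, for $s=1,2,3$ and
$s+1\le q<s+2$,
\[
\eta_{qs}(n):=\inf_{0<\varepsilon\le10^{-1/2}}\Big(\varepsilon^{s+2-q}
+\frac{\varepsilon^{-q}}{\beta_q}\int_{|u|>\varepsilon\sqrt n}|u|^q\,\mu(du)\Big).
\]
This quantity tends to zero as $n\to\infty$ if $\beta_q<\infty$.

\begin{theorem}\label{th1}
If $\beta_q<\infty$ for some $q\ge2$, then for all $n\in\mathbb N$
\[
\Delta(\mu_n,\mu_w)\le c\begin{cases}
\eta_{q1}(n)L_{qn},&2\le q<3,\\
L_{3n},&q\ge3.\end{cases}
\]
\end{theorem}

For $a\in\R$, $b<1$, $d<1$, the free Meixner measure $\mu_{a,b,d}$ is given by
\begin{equation}\label{meixner}
F_{\mu_{a,b,d}}(z)=a+\frac12\Big((1+b)(z-a)+\sqrt{(1-b)^2(z-a)^2-4(1-d)}\Big),
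\end{equation}
where the root behaves like $(1-b)z$ at infinity. When the moments exist, put
\[
a_n:=\frac{m_3}{\sqrt n},\qquad b_n:=\frac{m_4-m_3^2-1}n,\qquad
d_n:=b_n+\frac1n.
\]

\begin{theorem}\label{th2}
If $\beta_q<\infty$ for some $q\ge3$, then for all $n\in\mathbb N$
\[
\Delta(\mu_n,\mu_{a_n,0,0})\le cR_n,\qquad
R_n:=\begin{cases}
\eta_{q2}(n)L_{qn}+L_{3n}^2,&3\le q<4,\\
L_{4n},&q\ge4.\end{cases}
\]
\end{theorem}

\begin{corollary}\label{co2}
Under the same hypothesis, for all $x\in\R$ and $n\in\mathbb N$,
\[
F_n(x)=w(x)-\frac{a_n}3U_2(x/2)p_w(x)+O\big(R_n+|a_n|^{3/2}\big).
\]
\end{corollary}

For $n>m_4$ let $e_n:=(1-b_n)/\sqrt{1-d_n}$, let $\varsigma_n$ be the signed
measure with density $(e_n^2(x-a_n)^2-1)\,p_w(e_n(x-a_n))$, and put
$\kappa_n:=\mu_{a_n,b_n,d_n}+\frac1n\varsigma_n$. The main theorem is the
following.

\begin{theorem}\label{th3}
If $\beta_q<\infty$ for some $q\ge4$, then for all $n>m_4$
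\[
\Delta(\mu_n,\kappa_n)\le cR_n',\qquad
R_n':=\begin{cases}
\eta_{q3}(n)L_{qn}+L_{4n}^{3/2},&4\le q<5,\\
L_{5n},&q\ge5.\end{cases}
\]
\end{theorem}

\begin{corollary}\label{co3}
If $\beta_q<\infty$ for some $q\ge4$, then $F_n(x+a_n)=E_n(x)+O(R_n')$ for all
$x\in\R$ and $n\in\mathbb N$, where
\begin{align*}
E_n(x):=w(x)+\Big(&-\frac{a_n^2}2U_1(x/2)+\frac{a_n}3\big(3-U_2(x/2)\big)\\
&-\frac{b_n-a_n^2-1/n}4\,U_3(x/2)\Big)p_w(x).
\end{align*}
In particular, if $m_3=0$, then
$F_n(x)=w(x)-\frac{m_4-2}{4n}U_3(x/2)p_w(x)+O(R_n')$.
\end{corollary}

These are Theorems~2.1, 2.3, 2.6 and Corollaries~2.4, 2.7 of~\cite{CG} (in the
numbering of the arXiv version), except that an additional term $n^{-1}$ has
been removed from Theorem~\ref{th1}. The applications in~\cite{CG} to densities
and to free entropy are not considered here.

We derive all five statements from the next theorem. For $\nu\in\mathcal M$ put
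\[
\Lambda_{kn}(\nu):=n\int_\R|u|^k\min\{1,|u|\}\,\nu(du).
\]

\begin{theorem}\label{comp}
Let $n\ge1$ and $k\ge2$ be integers. Suppose that $\nu_0,\nu_1\in\mathcal M$
have mean zero and variance $1/n$, and that their moments of orders
$1,\dots,k$ exist and coincide. Then
\[
\Delta(\nu_0^{n\boxplus},\nu_1^{n\boxplus})\le
2^{2k+3}\big(\Lambda_{kn}(\nu_0)+\Lambda_{kn}(\nu_1)\big).
\]
\end{theorem}

\begin{remark}
The proofs give Theorems~\ref{th1}, \ref{th2} and \ref{th3} with
$\eta_{qs}(n)L_{qn}$ replaced by $\Lambda_{s+1,n}(\nu)$, where $\nu$ is the
distribution of $X_1/\sqrt n$. By (\ref{eta}) below, this quantity is never
larger. For $s=1$ a bound of this form is also proved in~\cite{MS}.
\end{remark}

\section{Auxiliary results}

We use the subordination theorem of Voiculescu~\cite{Vo93} and
Biane~\cite{Bi} in its standard form for convolution powers, see~\cite{BB}.

\begin{proposition}\label{sub}
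For $\nu\in\mathcal M$ and $n\in\mathbb N$ there is an analytic function
$Z:\Cp\to\Cp$ such that $Z(iy)/(iy)\to1$ as $y\to+\infty$ and
\begin{equation}\label{subeq}
z=nZ(z)-(n-1)F_\nu(Z(z)),\qquad F_{\nu^{n\boxplus}}(z)=F_\nu(Z(z)).
\end{equation}
\end{proposition}

Given $\nu_0,\nu_1\in\mathcal M$, we write $\nu_s:=(1-s)\nu_0+s\nu_1$ for
$0\le s\le1$, and $Z_s$ for the subordination function of $\nu_s$. The next
lemma is a well-known consequence of Schwarz's lemma, compare~\cite{So2}.

\begin{lemma}\label{smooth}
The point $Z(z)$ is the only solution in $\Cp$ of the first equation in
$(\ref{subeq})$. The map $(s,z)\mapsto Z_s(z)$ is continuously differentiable
on $[0,1]\times\Cp$.
\end{lemma}

\begin{proof}
The solutions are the fixed points of $f(\zeta):=(z+(n-1)F_\nu(\zeta))/n$.
This function maps $\Cp$ into $\{\Im\zeta\ge\Im z/n\}$, so it is not an
automorphism of $\Cp$. By Schwarz's lemma it has at most one fixed point, and
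$|f'|<1$ there. For $\nu=\nu_s$ the function $G_{\nu_s}(\zeta)$ is affine in
$s$ and does not vanish. Hence the implicit function theorem applies to
$\zeta-f(\zeta)=0$ at each $(s,z)$. By uniqueness, the local smooth solution is
$Z_s(z)$.
\end{proof}

The following bound plays the role of Lemma~3.4 of~\cite{CG}.

\begin{lemma}\label{lower}
Let $\nu\in\mathcal M$ have mean zero and variance $1/n$, and suppose that
$n\int_{|u|>1/4}u^2\,\nu(du)\le1/32$. Then $n\ge16$ and $|Z(z)|\ge1/2$ for all
$z\in\Cp$.
\end{lemma}

\begin{proof}
Let $I:=[-\frac14,\frac14]$. The hypotheses give $1\le n/16+1/32$, so
$n\ge16$. They also give $\nu(I^c)\le1/(2n)\le\nu(I)$.

Put $\zeta:=Z(z)$, $F:=F_\nu(\zeta)$ and $\xi:=\zeta-F$. By (\ref{subeq}),
$(n-1)\Im F<n\Im\zeta$. The function $F/(\zeta-u)$ has $\nu$-mean one, and
$\Im F=|F|^2\,\Im\zeta\int|\zeta-u|^{-2}\nu(du)$. Therefore
\[
\int_\R\Big|\frac{u-\xi}{\zeta-u}\Big|^2\nu(du)
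=\int_\R\Big|\frac F{\zeta-u}-1\Big|^2\nu(du)
=\frac{\Im F}{\Im\zeta}-1<\frac1{n-1}.
\]
We restrict the integral to $I$ and minimize over $\xi$, which gives
\[
\frac{(|\zeta|+1/4)^2}{n-1}\ge\int_I|u-\xi|^2\,\nu(du)
\ge\int_Iu^2\,\nu(du)-\frac1{\nu(I)}\Big(\int_Iu\,\nu(du)\Big)^2.
\]
Since $\nu$ is centered,
$(\int_Iu\,d\nu)^2=(\int_{I^c}u\,d\nu)^2\le\nu(I^c)\int_{I^c}u^2\,d\nu$. Thus
the right-hand side is at least
$\frac1n-2\int_{I^c}u^2\,d\nu\ge\frac{15}{16n}$. As $n\ge16$, we obtain
$|\zeta|+1/4\ge15/16$.
\end{proof}

\section{Comparison of free convolution powers}

In this section we prove Theorem~\ref{comp}.

\subsection{The interpolation formula}
For $\nu\in\mathcal M$ put
\[
\Theta_\nu(z):=\int_\R\arg(z-u)\,\nu(du),\qquad z\in\Cp,
\]
with the argument taken in $(0,\pi)$. Then $d\Theta_\nu=\Im(G_\nu(z)\,dz)$. By
dominated convergence,
\begin{equation}\label{bdry}
\lim_{y\downarrow0}\Theta_\nu(x+iy)=\pi\,\nu((x,\infty))
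\qquad\text{if }\nu(\{x\})=0.
\end{equation}

\begin{lemma}\label{interp}
For $\nu_0,\nu_1\in\mathcal M$, $n\ge2$ and $z\in\Cp$,
\[
\Theta_{\nu_1^{n\boxplus}}(z)-\Theta_{\nu_0^{n\boxplus}}(z)
=n\int_0^1\big(\Theta_{\nu_1}-\Theta_{\nu_0}\big)(Z_s(z))\,ds.
\]
\end{lemma}

\begin{proof}
For $\zeta\in\Cp$ with $n\zeta-z\in\Cp$ consider
\[
\Psi(s,z,\zeta):=n\,\Theta_{\nu_s}(\zeta)-(n-1)\arg(n\zeta-z).
\]
Its differential is
\begin{align*}
d\Psi={}&n\big(\Theta_{\nu_1}-\Theta_{\nu_0}\big)(\zeta)\,ds
+\Im\Big(\frac{n-1}{n\zeta-z}\,dz\Big)\\
&+n\,\Im\Big(\Big(G_{\nu_s}(\zeta)-\frac{n-1}{n\zeta-z}\Big)d\zeta\Big).
\end{align*}
At $\zeta=Z_s(z)$ the equations (\ref{subeq}) say that
\[
\frac{n-1}{n\zeta-z}=G_{\nu_s}(\zeta)=G_{\nu_s^{n\boxplus}}(z).
\]
In particular $n\zeta-z\in\Cp$, and the $d\zeta$ term vanishes. By
Lemma~\ref{smooth} and the chain rule, $\psi(s,z):=\Psi(s,z,Z_s(z))$ satisfies
\begin{equation}\label{dpsi}
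d\psi=n\big(\Theta_{\nu_1}-\Theta_{\nu_0}\big)(Z_s(z))\,ds
+\Im\big(G_{\nu_s^{n\boxplus}}(z)\,dz\big).
\end{equation}
For fixed $s$, the functions $\psi(s,\cdot)$ and $\Theta_{\nu_s^{n\boxplus}}$
thus differ by a constant. Both tend to $\pi/2$ along $z=iy$, $y\to+\infty$,
because $Z_s(iy)/(iy)\to1$. Hence
\begin{equation}\label{potential}
\Theta_{\nu_s^{n\boxplus}}(z)=\psi(s,z),
\end{equation}
and it remains to integrate (\ref{dpsi}) in $s$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{comp}}
Put $\Lambda:=\Lambda_{kn}(\nu_0)+\Lambda_{kn}(\nu_1)$. Since $\Delta\le1$, we
may assume $\Lambda\le2^{-2k-3}$. For $|u|>1/4$ we have
$u^2\le4^{k-1}|u|^k\min\{1,|u|\}$, so
\[
n\int_{|u|>1/4}u^2\,\nu_s(du)\le4^{k-1}\Lambda\le\frac1{32}.
\]
Each $\nu_s$ has mean zero and variance $1/n$. By Lemma~\ref{lower}, $n\ge16$
and $|Z_s(z)|\ge1/2$ for all $s$ and $z$.

Fix $\zeta\in\Cp$ with $|\zeta|\ge1/2$ and consider the Taylor remainder
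\[
r(u):=\arg(\zeta-u)-\arg\zeta+\sum_{j=1}^k\frac{u^j}j\,\Im(\zeta^{-j}).
\]
For $|u|\le1/4$ the series for $\log(1-u/\zeta)$ gives
$|r(u)|\le\sum_{j>k}|2u|^j/j\le|2u|^{k+1}$. For $|u|>1/4$ we have
$|r(u)|\le\pi+\sum_{j=1}^k2^{-j}|4u|^j\le2\pi|4u|^k$. In both cases
\[
|r(u)|\le\pi\,2^{2k+3}|u|^k\min\{1,|u|\}.
\]
The measure $\nu_1-\nu_0$ annihilates polynomials of degree at most $k$, so
\[
n\,\big|\Theta_{\nu_1}(\zeta)-\Theta_{\nu_0}(\zeta)\big|
=n\,\Big|\int_\R r\,d(\nu_1-\nu_0)\Big|\le\pi\,2^{2k+3}\Lambda.
\]
By Lemma~\ref{interp}, the same bound holds for
$|\Theta_{\nu_1^{n\boxplus}}-\Theta_{\nu_0^{n\boxplus}}|$ on all of $\Cp$. By
(\ref{bdry}), the two distribution functions differ by at most
$2^{2k+3}\Lambda$ outside a countable set. By left continuity this holds
everywhere. \qed

\section{Properties of free Meixner measures}

The facts in this section are elementary. For the general theory of these
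measures see~\cite{SY}, \cite{BoBr}.

Let $g_{a,v}$ be the Cauchy transform of the semicircle law with mean $a$ and
variance $v\ge0$, which is the point mass at $a$ if $v=0$. For $z\in\Cp$, the
number $g_{a,v}(z)$ is the only solution in the lower half-plane of
\begin{equation}\label{quad}
1/g=z-a-vg,
\end{equation}
since for $v>0$ the two roots have positive product.

For $t>0$ let $J$ be the Jacobi matrix with diagonal $(0,a,a,\dots)$ and
off-diagonal $(\sqrt t,\sqrt v,\sqrt v,\dots)$. Let $M(a,v,t)$ be its spectral
measure at the first basis vector. The first step of the continued fraction
gives
\[
F_{M(a,v,t)}(z)=z-t\,g_{a,v}(z).
\]
Comparing this with (\ref{meixner}), we find $\mu_w=M(0,1,1)$ and
\begin{equation}\label{dict}
\mu_{a,b,d}=M\Big(a,\frac{1-d}{(1-b)^2},\frac{1-d}{1-b}\Big),
\qquad \mu_{a,0,0}=M(a,1,1).
\end{equation}

\begin{lemma}\label{root}
Let $a\in\R$, $b\ge0$, $\nu:=M(a,b,1/n)$ and $\lambda:=(a^2+b+1/n)^{1/2}$. The
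first four moments of $\nu$ are $0$, $1/n$, $a/n$, $\lambda^2/n$. Moreover
\[
\nu^{n\boxplus}=M(a,1+b-1/n,1),\qquad
\Lambda_{kn}(\nu)\le3\lambda^{k-1}\quad(k=2,3,4).
\]
\end{lemma}

\begin{proof}
The moments are the upper left entries of $J,\dots,J^4$. Since
$\|J\|\le|a|+2\max\{\sqrt b,n^{-1/2}\}\le3\lambda$, the absolute moments of
orders $3,4,5$ are at most $3\lambda/n$, $\lambda^2/n$, $3\lambda^3/n$. This
bounds $\Lambda_{kn}(\nu)$.

Put $g:=g_{a,1+b-1/n}(z)$ and $\zeta:=z-(1-1/n)g\in\Cp$. By (\ref{quad}),
$1/g=\zeta-a-bg$, so $g=g_{a,b}(\zeta)$. Hence $F_\nu(\zeta)=\zeta-g/n=z-g$ and
$n\zeta-(n-1)F_\nu(\zeta)=z$. By Lemma~\ref{smooth}, $\zeta=Z(z)$, and so
$F_{\nu^{n\boxplus}}(z)=z-g$.
\end{proof}

To expand the distribution functions, we introduce
\begin{align}
H_{\alpha,\delta}(y)&:=\int_{-\infty}^y\big(1-\alpha u+\delta(u^2-1)\big)p_w(u)\,du
\notag\\
&\phantom{:}=w(y)+\Big(\frac\alpha3-\frac{\delta y}4\Big)(4-y^2)\,p_w(y).\label{H}
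\end{align}
This function is affine in $(\alpha,\delta)$ with bounded coefficients. Since
$p_w$ is H\"older continuous with exponent $1/2$ and
$H_{\alpha,\delta}'=p_w+O(|\alpha|+|\delta|)$, we have
\begin{equation}\label{shift}
H_{\alpha,\delta}(y+h)=H_{\alpha,\delta}(y)+h\,p_w(y)
+O\big(|h|^{3/2}+|h|(|\alpha|+|\delta|)\big).
\end{equation}
For $|h|\le1/2$ it follows that
\begin{equation}\label{dil}
H_{\alpha,\delta}((1+h)y)=H_{\alpha,\delta}(y)+hy\,p_w(y)
+O\big(|h|^{3/2}+|h|(|\alpha|+|\delta|)\big).
\end{equation}
Indeed, (\ref{shift}) applies when $|y|\le4$, and the remainder is zero when
$|y|>4$.

\begin{lemma}\label{df}
Let $v>0$, $\alpha:=a/\sqrt v$ and $\gamma:=1-t/v$. If
$|\alpha|+|\gamma|\le1/2$, then
\[
M(a,v,t)((-\infty,x+a))=H_{\alpha,\alpha^2-\gamma}(x/\sqrt v)
+O\big(|\alpha|^3+|\gamma|^{3/2}\big).
\]
\end{lemma}

\begin{proof}
Let $g:=g_{0,1}(z)$, so that $z=g+1/g$ and $|g|\le1$. The image of $M(a,v,t)$
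under $u\mapsto(u-a)/\sqrt v$ has Cauchy transform
\begin{align*}
\frac1{\alpha+z-(1-\gamma)g}&=\frac g{1+\alpha g+\gamma g^2}\\
&=g-\alpha g^2+(\alpha^2-\gamma)g^3+O\big(|\alpha|^3+|\gamma|^{3/2}\big).
\end{align*}
Like $g$, this transform is continuous up to the real axis and real on
$\R\setminus[-2,2]$. By Stieltjes inversion, the image measure has a density
supported in $[-2,2]$. At $y=2\cos\theta$, $0\le\theta\le\pi$, we have
$g=e^{-i\theta}$ and $-\frac1\pi\Im g^{j+1}=U_j(y/2)p_w(y)$. So on $[-2,2]$ the
density is $H'_{\alpha,\alpha^2-\gamma}+O(|\alpha|^3+|\gamma|^{3/2})$, and we
integrate.
\end{proof}

\section{Edgeworth expansions in the free CLT}

\subsection{Passage to free Meixner measures}
Let $\nu$ be the distribution of $X_1/\sqrt n$, so that $\mu_n=\nu^{n\boxplus}$,
and write $\Lambda_k:=\Lambda_{kn}(\nu)$. The first four moments of $\nu$, as
far as they exist, are $0$, $1/n$, $a_n/n$, $L_{4n}/n$. If the first
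$k\in\{2,3,4\}$ of them agree with those of $M(a,b,1/n)$, then
Theorem~\ref{comp} and Lemma~\ref{root} give
\begin{equation}\label{main}
\Delta\big(\mu_n,M(a,1+b-1/n,1)\big)\le
c\big(\Lambda_k+(a^2+b+1/n)^{(k-1)/2}\big).
\end{equation}

For $k\le q\le k+1$, the function $|u|^k\min\{1,|u|\}$ is at most $|u|^q$
everywhere, and at most $\varepsilon^{k+1-q}|u|^q$ for $|u|\le\varepsilon$.
Since $\varepsilon^{-q}\ge1$ in the definition of $\eta_{qs}(n)$, this yields
\begin{equation}\label{eta}
\begin{aligned}
\Lambda_k&\le L_{qn}&&\text{for }k\le q\le k+1,\\
\Lambda_k&\le\eta_{q,k-1}(n)L_{qn}&&\text{for }k\le q<k+1.
\end{aligned}
\end{equation}
Lyapunov's inequality for the probability measure $u^2\mu(du)$ shows that
$L_{qn}^{1/(q-2)}$ is nondecreasing in $q>2$. In particular
$L_{3n}^2\le L_{4n}$ and $L_{4n}^{3/2}\le L_{5n}$. Therefore
\begin{equation}\label{R}
\Lambda_3+L_{3n}^2\le2R_n,\qquad\Lambda_4+L_{4n}^{3/2}\le2R_n'
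\end{equation}
under the hypotheses of Theorems~\ref{th2} and \ref{th3}, respectively.

\subsection{The case $q\ge2$: proof of Theorem~\ref{th1}}
With $k=2$, $a=0$ and $b=1/n$, inequality (\ref{main}) gives
$\Delta(\mu_n,\mu_w)\le c(\Lambda_2+n^{-1/2})$. Since
$u^2\min\{1,|u|\}\ge u^2-1/4$,
\[
\Lambda_2\ge\frac1{\sqrt n}\int_\R u^2\min\{1,|u|\}\,\mu(du)\ge\frac3{4\sqrt n}.
\]
Thus $\Delta(\mu_n,\mu_w)\le c\Lambda_2$, and (\ref{eta}) completes the proof.
\qed

\subsection{The case $q\ge3$: proof of Theorem~\ref{th2} and
Corollary~\ref{co2}}
Take $k=3$, $a=a_n$ and $b=1/n$ in (\ref{main}). As $\beta_3\ge1$, we have
$a_n^2+2/n\le3L_{3n}^2$. By (\ref{dict}),
\[
\Delta(\mu_n,\mu_{a_n,0,0})\le c(\Lambda_3+L_{3n}^2),
\]
and the theorem follows from (\ref{R}).

If $|a|>1/2$, the corollary is trivial, because its remainder is at most
$1+c|a|$. If $|a|\le1/2$, then Lemma~\ref{df} with $v=t=1$ and (\ref{shift})
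give
\begin{align*}
\mu_{a,0,0}((-\infty,x))&=H_{a,a^2}(x-a)+O(|a|^3)\\
&=H_{a,0}(x)-a\,p_w(x)+O(|a|^{3/2}).
\end{align*}
By (\ref{H}), $H_{a,0}(x)-a\,p_w(x)=w(x)-\frac a3U_2(x/2)p_w(x)$, which proves
the corollary. \qed

\subsection{The case $q\ge4$: proof of Theorem~\ref{th3} and
Corollary~\ref{co3}}
We drop the index $n$ from $a_n,b_n,d_n,e_n$ and put
\[
\lambda:=L_{4n}^{1/2},\qquad v:=1+b-\frac1n,\qquad\delta:=a^2-b+\frac1n.
\]
Then $\lambda^2=a^2+b+1/n$. Moreover $b\ge0$, since
$m_3^2=(\int u(u^2-1)\,\mu(du))^2\le m_4-1$. So $M(a,b,1/n)$ has the same first
four moments as $\nu$, and (\ref{main}) gives
\begin{equation}\label{four}
\Delta\big(\mu_n,M(a,v,1)\big)\le c(\Lambda_4+\lambda^3).
\end{equation}

If $\lambda>1/10$, both statements are trivial. Indeed,
$|F_n(x+a)-E_n(x)|\le1+c(\lambda+\lambda^2)\le c\lambda^3$. For $n>m_4$ we have
$0<1-d\le1$ and $1-b\ge1/n$, so $ne\ge1$. The total variation of
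$\varsigma_n/n$ is then at most $2$, and
$\Delta(\mu_n,\kappa_n)\le3\le c\lambda^3$.

Now let $\lambda\le1/10$. Since $d=b+1/n\le\lambda^2$,
\begin{equation}\label{scale}
v^{-1/2}\text{ and }e\text{ are both equal to }
1-\tfrac12(b-1/n)+O(\lambda^4).
\end{equation}
We apply Lemma~\ref{df} twice. For $M(a,v,1)$ we have $\alpha=a+O(\lambda^3)$
and $\gamma=b-1/n+O(\lambda^4)$, whence
\begin{equation}\label{first}
M(a,v,1)((-\infty,x+a))=H_{a,\delta}(x/\sqrt v)+O(\lambda^3).
\end{equation}
For $\mu_{a,b,d}$ we have $\alpha=ae=a+O(\lambda^3)$ and $\gamma=b$ by
(\ref{dict}), whence
\[
\mu_{a,b,d}((-\infty,x+a))=H_{a,a^2-b}(ex)+O(\lambda^3).
\]
To this we add
\[
\frac1n\varsigma_n((-\infty,x+a))
=\frac1{ne}\int_{-\infty}^{ex}(u^2-1)p_w(u)\,du.
\]
As $1/(ne)=1/n+O(\lambda^4)$, the definition (\ref{H}) gives
\begin{equation}\label{second}
\kappa_n((-\infty,x+a))=H_{a,\delta}(ex)+O(\lambda^3).
\end{equation}
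By (\ref{scale}) and (\ref{dil}), the right-hand sides of (\ref{first}) and
(\ref{second}) both equal
\[
H_{a,\delta}(x)-\tfrac12(a^2-\delta)\,x\,p_w(x)+O(\lambda^3)
=E_n(x)+O(\lambda^3).
\]
The last equality is the identity
\[
\Big(\frac a3-\frac{\delta x}4\Big)(4-x^2)-\frac{a^2-\delta}2\,x
=-\frac{a^2}2\,x+\frac a3(4-x^2)+\frac\delta4(x^3-2x).
\]
Together with (\ref{four}) and (\ref{R}), this proves the theorem and the
corollary. \qed

\begin{remark}
The first bound in (\ref{eta}) also gives Corollaries~2.2 and 2.5
of~\cite{CG}: $\Delta(\mu_n,\mu_w)\le cL_{qn}$ for $2<q\le3$, and
$\Delta(\mu_n,\mu_{a_n,0,0})\le cL_{qn}$ for $3\le q\le4$. For the latter one
may assume $L_{qn}\le1$, and then $L_{3n}^2\le L_{qn}^{2/(q-2)}\le L_{qn}$.
\end{remark}

\end{document}
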